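\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of QUE for Degenerate Eisenstein Series]
{A Short Proof of Quantum Unique Ergodicity for Degenerate Eisenstein Series on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$ we derive Zhang's equidistribution theorem for degenerate Eisenstein series
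on $GL(n)$ from Epstein's functional equation and an integration by parts. We also
correct the constant in the theorem and the range of validity of its error term.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}
If the geodesic flow of a compact manifold is ergodic, then almost all Laplace
eigenfunctions of large eigenvalue spread their mass evenly. This is the quantum
ergodicity theorem of Schnirelman \cite{Sh}, Colin de Verdi\`ere \cite{Co} and Zelditch
\cite{Ze}. In negative curvature, the quantum unique ergodicity (QUE) conjecture of
Rudnick and Sarnak \cite{RS} replaces ``almost all'' by ``all''. It is known for
Hecke--Maass forms on the modular surface by the work of Lindenstrauss \cite{Li} and
Soundararajan \cite{So}. Luo and Sarnak \cite{LS} proved the analogue for the Eisenstein
series of that surface, and Zhang \cite{Zh} extended their theorem to the degenerate
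Eisenstein series on $GL(n)$.

Let $G=SL_n(\bbR)$, $\Gamma=SL_n(\bbZ)$ and $Y_n=\Gamma\backslash G/SO_n(\bbR)$. Write
$d^*z$ or $\Vol$ for the probability measure on $Y_n$ induced by Haar measure. The cosets
$P_{n-1,1}(\bbZ)\backslash\Gamma$ correspond, through their bottom rows, to the set $\cP$
of primitive row vectors in $\bbZ^n$ up to sign. If $g\in G$ represents $z$, the degenerate
Eisenstein series is therefore the continuation of
\[
E_{n-1,1}(z,s,1)=\sum_{v\in\cP}|vg|^{-ns}\qquad(\re s>1).
\]
Put $\mu_{n,t}=|E_{n-1,1}(z,\frac12+it,1)|^2d^*z$ and
$\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For a compact set $A\subset Y_n$, let
$\omega_A(\delta)$ be the volume of the $\delta$-neighborhood of $\partial A$. Thus $A$ is
Jordan measurable exactly when $\omega_A(\delta)\to0$ as $\delta\to0$. We prove Zhang's
theorem in the following form.

\begin{thm}\label{main}
Let $n\ge2$, and let $A,B\subset Y_n$ be compact and Jordan measurable with $\Vol(B)>0$.
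As $t\to\infty$ we have $\mu_{n,t}(A)/\mu_{n,t}(B)\to\Vol(A)/\Vol(B)$, and in fact
\begin{equation}\label{asymp}
\mu_{n,t}(A)=\frac{\Vol(A)}{\xi(n)}\log t+o(\log t).
\end{equation}
For $n\ge3$,
\begin{equation}\label{sharp}
\mu_{n,t}(A)=\frac{\Vol(A)}{\xi(n)}\log t+O_A\big(1+\omega_A(t^{-1/5})\log t\big).
\end{equation}
This error is $O_A(1)$ whenever $\omega_A(\delta)\ll1/\log(1/\delta)$, for example when
$\partial A$ is piecewise smooth or has upper box dimension less than $\dim Y_n$.
\end{thm}

For $n\ge 3$ and smooth test functions we obtain the error $O(1)$, identify the bounded
term, and save a power of $t$ beyond it (Theorem \ref{smooth}).

Theorem 1.1 of \cite{Zh} is stated with the constant $2/\xi(n)$, and with the error $O_A(1)$
for every compact Jordan measurable set. Theorem \ref{main} differs on both points, and
both changes are necessary. The constant is determined by \eqref{asymp}. As for the error,
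the estimates in \cite{Zh} concern smooth test functions, and they do not extend to all
Jordan measurable sets.

\begin{thm}\label{counter}
For every $n\ge2$ and $c\in\bbR$ there is a compact Jordan measurable set $A\subset Y_n$
such that $\mu_{n,t}(A)-c\Vol(A)\log t$ is unbounded as $t\to\infty$.
\end{thm}

\begin{rem}
Our series and measure are normalized as in \cite[\S2]{Zh}. Counting $v$ and $-v$
separately, as in \cite[\S3]{Zh}, would turn the constant $1/\xi(n)$ into $4/\xi(n)$. For
$n=2$ the error is unbounded even for smooth test functions, because it contains
$\re\frac{\zeta'}{\zeta}(1+2it)$; see \eqref{incomplete} below and \cite[\S1.2]{CDK}.
\end{rem}

\subsection{Strategy for the Proof of Theorem \texorpdfstring{\ref{main}}{1.1}}
Zhang computes the Fourier expansion of $E_{n-1,1}$ and then tests $\mu_{n,t}$ against each
part of the Langlands decomposition of $L^2(Y_n)$. For $n\ge3$ we use no Fourier
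expansion, spectral decomposition, cusp form or induction on $n$. There are three steps.
\begin{enumerate}
\item The functional equation expresses $|E_{n-1,1}|^2$ through an absolutely convergent
sum over pairs $v,w\in\cP$ (Section \ref{sec:prelim}).
\item A term with $v\ne w$ is an eigenfunction of the flow that expands $v$ and contracts
$w$. Integrating by parts along this flow shows that these terms contribute
$O(t^{1-n/2+\eps})$ in total (Section \ref{sec:off}).
\item The terms with $v=w$ form another Eisenstein series, whose pole gives the
logarithm (Section \ref{sec:diag}).
\end{enumerate}
Step (2) saves nothing when $n=2$. That case is the theorem of Luo and Sarnak, and we claim
no simplification of it. Their argument is recalled in Section \ref{sec:two} so that all
$n\ge2$ are covered. Section \ref{sec:counter} proves Theorem \ref{counter} and plays no
part in the proof of Theorem \ref{main}.

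Several ingredients come from earlier work. Step (1) is the usual approximate functional
equation \cite[\S5.2]{IK}, applied to the squared modulus. Blomer \cite{Bl} and Kelmer,
Kontorovich and Lutsko \cite{KKL} apply it to the Epstein zeta function itself to get upper
bounds. Separating dependent from independent pairs of lattice vectors is classical
\cite{Ro}. Guillarmou and Naud \cite{GN} prove equidistribution of absolutely convergent
Eisenstein series on convex co-compact manifolds by keeping the diagonal and applying
non-stationary phase to the rest, and steps (2) and (3) follow that pattern. For surfaces
with cusps, the diagonal Eisenstein series appears as the limit to the right of the
critical line in \cite{Dy,PRR}. The closest recent work is that of Dobrowolski, Jana and
Nunes \cite{DJN}. Building on \cite{Ja}, they give a full regularized spectral expansion of
$|E_{n-1,1}|^2$, using Whittaker expansions and spectral theory. Their leading term
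corresponds to the main term of Theorem \ref{smooth}, and they use pairs of lines to explain
why only the $GL(2)$ spectrum occurs.

\section{The Degenerate Eisenstein Series on \texorpdfstring{$GL(n)$}{GL(n)}}
\label{sec:prelim}

This section fixes notation and derives the identity on which the proof rests.

\subsection{Notation and Functional Equation}
Normalize the Haar measure $dg$ so that $\Gamma\backslash G$ has volume one. It is
preserved by the involution $g\mapsto g^*={}^tg^{-1}$. Distances on $G$ and $Y_n$ come from
a Riemannian metric on $G$ that is left $G$-invariant and right $SO_n(\bbR)$-invariant. For
$f\in C_c^\infty(G)$ and a real matrix $H$ of trace zero, put
\[
\partial_Hf(g)=\frac{d}{dr}f(e^{rH}g)\Big|_{r=0},\qquad
\|f\|=\max_{0\le j\le n-1}\ \sup_{\|H\|\le1}\|\partial_H^jf\|_\infty,
\]
where $\|H\|$ is the operator norm. Implied constants may depend on $n$, on a fixed
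$\eps\in(0,\frac12)$, and on a compact subset of $G$ containing $g$ or the support of $f$.

We rescale the variable and write
\[
\cE(g,s)=\sum_{v\in\cP}|vg|^{-s},\qquad T=nt\ge1,\qquad s_0=\tfrac n2+iT,
\]
so that $\mu_{n,t}$ has density $|\cE(g,s_0)|^2$. Let
$\vartheta_g(y)=\sum_{v\in\bbZ^n\setminus\{0\}}e^{-\pi y|vg|^2}$. Poisson summation gives
Epstein's formula \cite{Ep}
\begin{equation}\label{epstein}
\xi(s)\cE(g,s)=\frac1{s-n}-\frac1s+\frac12\int_1^\infty
\big(\vartheta_g(y)y^{s/2}+\vartheta_{g^*}(y)y^{(n-s)/2}\big)\frac{dy}y .
\end{equation}
Set $\lambda(s)=s(n-s)\xi(s)$ and $\Lambda(g,s)=\lambda(s)\cE(g,s)$. By \eqref{epstein},
$\Lambda(g,s)$ is entire, is $O(1+|s|^2)$ in vertical strips, and equals $\Lambda(g^*,n-s)$.

\subsection{Expansion of the Square}
For $\re u>n/2$ we multiply two absolutely convergent series and separate the terms with
$v=w$:
\begin{equation}\label{split}
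\cE(g,s_0+u)\,\cE(g,\bar s_0+u)=\cE(g,n+2u)+\sum_{v\ne w}\phi_{v,w}(g,u),
\end{equation}
where $\phi_{v,w}(g,u)=|vg|^{-s_0-u}|wg|^{-\bar s_0-u}$. Define
\[
W(u)=e^{u^2}\,\frac{\lambda(s_0+u)\lambda(\bar s_0+u)}{|\lambda(s_0)|^2},
\]
and define the diagonal and off-diagonal contributions by
\begin{align*}
\Delta(g)&=\frac1{2\pi i}\int_{(n/2+\eps)}W(u)\,\cE(g,n+2u)\,\frac{du}u,\\
\Omega(g)&=\frac1{2\pi i}\int_{(n/2+\eps)}W(u)\sum_{v\ne w}\phi_{v,w}(g,u)\,\frac{du}u .
\end{align*}

\begin{prop}
Let $n\ge3$. Then
\begin{equation}\label{afe}
|\cE(g,s_0)|^2=\Delta(g)+\Delta(g^*)+\Omega(g)+\Omega(g^*).
\end{equation}
In the strip $1-\frac n2+\eps\le\re u\le\frac n2+\eps$, the function $W$ is holomorphic and
\begin{equation}\label{weight}
W(u)\ll T^{\re u}e^{-(\im u)^2/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $P(g,u)=e^{u^2}\Lambda(g,s_0+u)\Lambda(g,\bar s_0+u)$. Since $n-s_0=\bar s_0$, the
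functional equation gives $P(g,-u)=P(g^*,u)$. With $a=n/2+\eps$, Cauchy's formula yields
\[
P(g,0)=\frac1{2\pi i}\Big(\int_{(a)}-\int_{(-a)}\Big)P(g,u)\frac{du}u
=\frac1{2\pi i}\int_{(a)}\big(P(g,u)+P(g^*,u)\big)\frac{du}u .
\]
Divide by $|\lambda(s_0)|^2$ and insert \eqref{split} to get \eqref{afe}.

For $1+\eps\le\sigma\le n+\eps$, both $\zeta(\sigma+i\tau)$ and its reciprocal are bounded.
Stirling's formula then gives
$\lambda(\sigma+i\tau)\ll(1+|\tau|)^{(\sigma+3)/2}e^{-\pi|\tau|/4}$, with a matching lower
bound at $s_0$. Put $y=\im u$. From $|T+y|+|T-y|\ge2T$ and $1+|T\pm y|\le2T(1+|y|)$ we get
$W(u)\ll T^{\re u}(1+|y|)^{n+4}e^{-y^2}$, which implies \eqref{weight}.
\end{proof}

\section{Off-Diagonal Contribution}\label{sec:off}

Our aim here is the following bound.

\begin{prop}\label{off}
For $n\ge3$ and $f\in C_c^\infty(G)$,
\[
\int_Gf(g)\Omega(g)\,dg\ll\|f\|\,T^{1-n/2+\eps}.
\]
\end{prop}

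\subsection{Two Lemmata}
Distinct elements $v,w$ of $\cP$ are linearly independent. We write $|v\wedge w|$ for the
area of the parallelogram they span. Its square is the sum of the squares of the $2\times2$
minors of the matrix with rows $v,w$.

\begin{lem}\label{parts}
For $v\ne w$ in $\cP$ and $\re u=n/2+\eps$,
\[
\int_Gf(g)\phi_{v,w}(g,u)\,dg\ll
\frac{\|f\|\,T^{1-n}}{(|v||w|)^{1+\eps}\,|v\wedge w|^{n-1}} .
\]
\end{lem}

\begin{proof}
Let $H$ be the matrix with $vH=v$ and $wH=-w$ that vanishes on the orthogonal complement of
$v$ and $w$. It has trace zero. If $x=\alpha v+\beta w$, then
$|\alpha|\,|v\wedge w|=|x\wedge w|\le|x||w|$, and likewise for $\beta$. Hence
$\|H\|\le2|v||w|/|v\wedge w|$.

The function $\phi=\phi_{v,w}(\cdot,u)$ satisfies $\phi(e^{-rH}g)=e^{2iTr}\phi(g)$. By the
invariance of $dg$,
\[
\int_Gf(e^{rH}g)\phi(g)\,dg=e^{2iTr}\int_Gf(g)\phi(g)\,dg .
\]
Differentiating $n-1$ times at $r=0$ gives
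\[
\int_G f\phi\,dg=(2iT)^{1-n}\int_G(\partial_H^{n-1}f)\,\phi\,dg .
\]
Finally $|\partial_H^{n-1}f|\le\|H\|^{n-1}\|f\|$, and $\phi\ll(|v||w|)^{-n-\eps}$ on the
support of $f$.
\end{proof}

\begin{lem}\label{count}
The sum $S=\sum(|v||w|)^{-1-\eps}|v\wedge w|^{1-n}$, taken over linearly independent
$v,w\in\bbZ^n$, is finite.
\end{lem}

\begin{proof}
Consider the matrix with rows $v,w$. At the cost of a factor $\binom n2$, we may assume that
its first two columns give the minor of largest absolute value. Let $a,b\in\bbZ^2$ be the
rows of this block, and let $m=|\det(a,b)|\ge1$. By Cramer's rule, every other column is a
combination of the first two with coefficients in $[-1,1]$. The first two columns generate a
lattice of index $m$ in $\bbZ^2$, so there are at most $9m$ choices for each other column.
Since $|v|\ge|a|$, $|w|\ge|b|$ and $|v\wedge w|\ge m$, we obtain by symmetry in $a,b$
\[
S\ll\sum_{a\ne0}\frac1{|a|^{1+\eps}}
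\sum_{\substack{|b|\ge|a|\\ \det(a,b)\ne0}}\frac1{|b|^{1+\eps}\,|\det(a,b)|}.
\]
Fix $a$, let $d$ be the greatest common divisor of its entries, and let $M\ge|a|$. If
$|b|\le M$, then $\det(a,b)=dk$ with $|k|\le M^2$. For given $k$ the vectors $b$ lie on a
line at spacing $|a|/d$, so at most $3Md/|a|$ of them have $|b|\le M$. The sum of
$1/|\det(a,b)|$ over $|b|\le M$ with $k\neq0$ is therefore $O(M\log(2M)/|a|)$. Taking
$M=2^j|a|$ shows that the inner sum above is $O(1/|a|)$. Thus
$S\ll\sum_{a\in\bbZ^2\setminus\{0\}}|a|^{-2-\eps}<\infty$.
\end{proof}

\subsection{Proof of Proposition \texorpdfstring{\ref{off}}{3.1}}
By Lemmata \ref{parts} and \ref{count},
\[
\sum_{v\ne w}\Big|\int_Gf(g)\phi_{v,w}(g,u)\,dg\Big|\ll\|f\|\,T^{1-n}
\]
uniformly on the line $\re u=n/2+\eps$. By \eqref{weight}, the integral of $|W(u)/u|$ along
this line is $O(T^{n/2+\eps})$. The sum and both integrals converge absolutely, so they may
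be interchanged, and the proposition follows. \qed

\section{Main Term From the Diagonal Contribution}\label{sec:diag}

We now prove Theorem \ref{main} for $n\ge3$, starting with smooth test functions.

\subsection{Smooth Test Functions}
By \eqref{epstein} there is a continuous function $\kappa$ on $G$ such that
\[
\cE(g,n+2u)=\frac1{2\xi(n)u}+\kappa(g)+O(|u|)\qquad(u\to0).
\]

\begin{thm}\label{smooth}
For $n\ge3$ and $f\in C_c^\infty(G)$,
\[
\int_Gf(g)\,|\cE(g,s_0)|^2dg=\int_Gf(g)M_t(g)\,dg+O\big(\|f\|\,t^{1-n/2+\eps}\big),
\]
where
\[
M_t(g)=\frac2{\xi(n)}\re\frac{\xi'}{\xi}(s_0)+\kappa(g)+\kappa(g^*)
=\frac{\log t}{\xi(n)}+O(1).
\]
\end{thm}

\begin{proof}
Move the contour defining $\Delta(g)$ to the line $\re u=1-n/2+\eps$, which lies to the left
of $0$. In the strip crossed we have $\re(n+2u)>2$. So \eqref{epstein} shows that
$\cE(g,n+2u)$ has its only pole there at $u=0$, and is $\ll e^{O(|\im u|)}$ away from that
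point. By \eqref{weight} the shift is justified, and the new integral is
$O(T^{1-n/2+\eps})$. Since $W(0)=1$, the residue at $u=0$ gives
\[
\Delta(g)=\frac{W'(0)}{2\xi(n)}+\kappa(g)+O(T^{1-n/2+\eps}).
\]
As $1/s_0-1/\bar s_0$ is purely imaginary,
\[
W'(0)=2\re\frac{\lambda'}{\lambda}(s_0)=2\re\frac{\xi'}{\xi}(s_0)=\log t+O(1).
\]
The last step uses Stirling's formula and the boundedness of $\zeta'/\zeta$ on the line
$\re s=n/2>1$. Now integrate \eqref{afe} against $f$, and apply Proposition \ref{off} to $f$
and to $g\mapsto f(g^*)$, which has the same norm.
\end{proof}

\subsection{Proof of Theorem \texorpdfstring{\ref{main} for $n\ge3$}{1.1 for n>2}}
Let $\tilde A\subset G$ be the preimage of $A$. Fix $\rho\in C_c^\infty(G)$ with $\rho\ge0$
and $\sum_{\gamma\in\Gamma}\rho(\gamma g)=1$ for all $g$ within distance $1$ of $\tilde A$.
Then
\[
\mu_{n,t}(A)=\int_{\tilde A}\rho(g)|\cE(g,s_0)|^2dg,\qquad
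\Vol(A)=\int_{\tilde A}\rho(g)\,dg .
\]
For small $\delta>0$, let $A_+$ be the $\delta/2$-neighborhood of $\tilde A$, and let $A_-$
be the set of points whose $\delta/2$-ball lies in $\tilde A$. Take a smooth $k_\delta\ge0$
of integral one, supported in the $\delta/2$-ball about the identity, whose derivatives of
order $j$ have $L^1$ norm $O(\delta^{-j})$. The functions
$f_\pm(g)=\rho(g)\int_G1_{A_\pm}(gh)k_\delta(h)\,dh$ satisfy
\[
f_-\le\rho1_{\tilde A}\le f_+,\qquad\|f_\pm\|\ll_A\delta^{1-n},\qquad
\int_G(f_+-f_-)\,dg\le\omega_A(\delta).
\]
The last inequality holds because $f_+(g)=f_-(g)$ unless the $\delta$-ball about $g$ meets
both $\tilde A$ and its complement. Theorem \ref{smooth}, applied to $f_\pm$, gives
\[
\mu_{n,t}(A)=\frac{\Vol(A)}{\xi(n)}\log t
+O_A\big(1+\omega_A(\delta)\log t+\delta^{1-n}t^{1-n/2+\eps}\big).
\]
With $\delta=t^{-1/5}$ and $\eps=1/10$, the last term is $t^{3(3-n)/10}\le1$. This proves
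\eqref{sharp}, and with it \eqref{asymp} and the limit of the ratios. \qed

\section{The \texorpdfstring{$GL(2)$}{GL(2)} Case}\label{sec:two}

Here we prove \eqref{asymp} for $n=2$ by the argument of Luo and Sarnak \cite[\S2]{LS}. We
use the following known bounds, in which $T$ is large and $\phi$ is a fixed Hecke--Maass cusp
form:
\begin{gather*}
\zeta(\tfrac12+iT)\ll T^{1/6+\eps},\qquad\frac1{\zeta(1+iT)}\ll\log T,\qquad
\frac{\zeta'}{\zeta}(1+iT)\ll\frac{\log T}{\log\log T},\\
L(\phi,\tfrac12+iT)\ll_\phi T^{1/3+\eps}.
\end{gather*}
The first three are in \cite[Chapter V]{Ti}, and the last is due to Meurman \cite{Me}.

Now $T=2t$ and $d^*z=\frac3\pi y^{-2}dx\,dy$. The constant term of
$E_{1,1}(z,\frac12+it,1)$ has modulus at most $2\sqrt y$, and the rest of its Fourier
expansion is
\[
\frac{4\sqrt y}{\xi(1+iT)}\sum_{m\ge1}m^{it}\sigma_{-2it}(m)K_{it}(2\pi my)\cos(2\pi mx).
\]
If $\phi$ is odd, then $\mu_{2,t}(\phi)=0$. If $\phi$ is even with eigenvalue $\frac14+r^2$,
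put $L^*(\phi,s)=\pi^{-s}\Gamma(\frac{s+ir}2)\Gamma(\frac{s-ir}2)L(\phi,s)$. Unfolding one
Eisenstein series and using Stirling's formula gives, for a constant $C_\phi$,
\[
\mu_{2,t}(\phi)=C_\phi\frac{L^*(\phi,\frac12)L^*(\phi,\frac12-iT)}{|\xi(1+iT)|^2}
\ll_\phi T^{-1/6+\eps}.
\]

Next let $h$ be a Schwartz function vanishing on $(-\infty,y_0]$ for some $y_0>0$. Put
$F_h(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h(\im\gamma z)$ and
$\tilde h(s)=\int_0^\infty h(y)y^{-s-1}dy$, so that $\int F_h\,d^*z=\frac3\pi\tilde h(1)$.
Unfold $F_h$. Ramanujan's formula for $\sum|\sigma_{2it}(m)|^2m^{-s}$ and the Mellin
transform of $K_{it}^2$ give
\[
\mu_{2,t}(F_h)=\frac3\pi\cdot\frac1{2\pi i}\int_{(2)}\tilde h(s)
\frac{\xi(s)^2\xi(s+iT)\xi(s-iT)}{\xi(2s)\,|\xi(1+iT)|^2}\,ds+O_h(1).
\]
Move the contour to $\re s=\frac12$. Since $\tilde h$ decays rapidly in vertical strips, the
new integral and the residues at $1\pm iT$ are $O_h(T^{-1/6+\eps})$. The double pole at $s=1$
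leaves
\begin{equation}\label{incomplete}
\mu_{2,t}(F_h)=\frac1{\xi(2)}\Big(\log t+2\re\frac{\zeta'}\zeta(1+iT)\Big)
\int_{Y_2}F_h\,d^*z+O_h(1).
\end{equation}

Hence $\xi(2)\mu_{2,t}(F)/\log t\to\int F\,d^*z$ for every finite linear combination $F$ of
the functions $\phi$ and $F_h$. By the spectral decomposition on $Y_2$, these combinations are
uniformly dense in $C_0(Y_2)$ \cite[\S2]{LS}. Given $f\in C_c(Y_2)$ and $\eta>0$, choose
such an $F$ with $|f-F|<\eta$. Since $f-F$ decays rapidly in the cusp, we have
$|f-F|\le F_h$ for some $h$ with $0\le h\le\eta$ and $y_0=\frac12$, and then
$\int F_h\,d^*z<2\eta$. So the same limit holds for $f$. Squeezing $1_A$ between two
functions in $C_c(Y_2)$ gives \eqref{asymp}. \qed

\section{Error Term for General Jordan Measurable Sets}\label{sec:counter}

It remains to prove Theorem \ref{counter}. Fix $n\ge2$ and $c\in\bbR$, and put
$D_t=|\cE(\cdot,\frac n2+int)|^2-c\log t$. The main step is the following.

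\begin{prop}\label{unbounded}
For every nonempty open $U\subset Y_n$,
$\limsup_{t\to\infty}\int_U|D_t|\,d^*z=\infty$.
\end{prop}

\subsection{Oscillation in \texorpdfstring{$t$}{t}}
For $v\in\cP$ write $\ell_v=\log|vg|$ and $\ell_v^*=\log|vg^*|$. When $n=2$ we have
$\ell_v^*=\ell_{v^\perp}$, where $v^\perp$ is $v$ rotated by a right angle.

\begin{lem}\label{indep}
For almost every $g$, the numbers $\ell_v$ are linearly independent over $\mathbb Q$. If
$n\ge3$, the same holds for the $\ell_v$ and $\ell_w^*$ taken together.
\end{lem}

\begin{proof}
Let $Q=g\,{}^tg$. Then $|vg|^2=vQ\,{}^tv$ and $|wg^*|^2=w\operatorname{adj}(Q)\,{}^tw$. Up to
a linear change of variables, these two polynomials and $\det Q$ are determinants of generic
symmetric matrices of sizes $1$, $n-1$ and $n$, so they are irreducible. No two of the
polynomials involved are proportional, provided we omit the second family when $n=2$. An
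integer relation among the logarithms that holds on a set of positive measure holds on all of
$G$, by analyticity. After multiplying it by $2n$, exponentiating, and homogenizing with a
power of $\det Q$, we see from unique factorization that it is trivial. There are only
countably many possible relations.
\end{proof}

Let $\varphi(s)=\xi(n-s)/\xi(s)=\xi(s-n+1)/\xi(s)$ and
\[
F(g,s)=\cE(g,s)\cE(g^*,s)-c\,\varphi(s)\log s .
\]
On $\re s=n/2$ we have $|\varphi(s)|=1$ and $\cE(g^*,s)=\varphi(s)\overline{\cE(g,s)}$. Hence
\begin{equation}\label{FD}
|F(g,\tfrac n2+iT)|=|D_{|T|/n}(g)|+O_c(1)\qquad(|T|\ge1).
\end{equation}
For $R\ge1$ let $\langle\Phi\rangle_R=(\pi R)^{-1/2}\int_\bbR\Phi(T)e^{-(T-R)^2/R}\,dT$,
which is an average against a probability measure.

\begin{lem}\label{mean}
For every $g\in G$ and $\psi\in\bbR$,
\[
\lim_{R\to\infty}\big\langle F(g,\tfrac n2+iT)e^{i\psi T}\big\rangle_R
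=\sum_{\substack{v,w\in\cP\\ \ell_v+\ell_w^*=\psi}}(|vg||wg^*|)^{-n/2}.
\]
\end{lem}

\begin{proof}
The average equals
\[
\frac1{i\sqrt{\pi R}}\int_{(n/2)}F(g,s)
\exp\Big(\psi(s-\tfrac n2)+\frac{(s-\frac n2-iR)^2}R\Big)ds .
\]
Move the contour to $\re s=n+1$. This is allowed because $F\ll e^{O(|\im s|)}$ in the strip
for $|\im s|\ge2$, by \eqref{epstein} and the classical bound $1/\zeta(s)\ll\log|\im s|$ for
$\re s\ge1$ \cite[Chapter III]{Ti}. The only possible poles are at $n-1$ and $n$, and they
contribute $O(e^{-R})$. On the new line $\varphi(s)\ll|s|^{-(n-1)/2}$, so the term with
$\varphi(s)\log s$ contributes $o(1)$. There the series
$\cE(g,s)\cE(g^*,s)=\sum e^{-\ell s}$, with $\ell=\ell_v+\ell_w^*$, converges absolutely. The
term $e^{-\ell s}$ contributes $O(e^{-(n+1)\ell})$ uniformly in $R$, and its exact
contribution is
\[
e^{-n\ell/2}\exp\big(i(\psi-\ell)R-(\psi-\ell)^2R/4\big).
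\]
Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unbounded}]
Take $g$ as in Lemma \ref{indep}. Fix $w_0\in\cP$ and a finite nonempty set $V\subset\cP$,
with $w_0^\perp\notin V$ if $n=2$. Put $N=(\sum_{v\in V}|vg|^{-n})^{1/2}$ and
$b_v=|vg|^{-n/2}/N$. We test $F$ against a Riesz product of the kind used by Salem and
Zygmund \cite{SZ},
\[
\Phi(T)=e^{iT\ell_{w_0}^*}\prod_{v\in V}\big(1+ib_v\cos(T\ell_v)\big),\qquad
|\Phi|\le\prod_{v\in V}(1+b_v^2)^{1/2}\le\sqrt e<2 .
\]
By Lemma \ref{indep}, the only frequencies of $\Phi$ of the form $\ell_v+\ell_w^*$ are the
$\ell_v+\ell_{w_0}^*$ with $v\in V$. Each has coefficient $ib_v/2$, and each comes from
exactly one pair if $n\ge3$ and exactly two pairs if $n=2$. Lemma \ref{mean} now gives
\[
2\liminf_{R\to\infty}\big\langle|F(g,\tfrac n2+iT)|\big\rangle_R
\ge\sum_{v\in V}\frac{b_v}2(|vg||w_0g^*|)^{-n/2}=\frac N2\,|w_0g^*|^{-n/2}.
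\]
The series $\sum_{v\in\cP}|vg|^{-n}$ diverges, since $\cE(g,s)$ has a pole at $s=n$. So $N$
can be made arbitrarily large, and $\langle|F(g,\frac n2+iT)|\rangle_R\to\infty$ for almost
every $g$.

We may assume that $U$ is relatively compact. If $\int_U|D_t|$ were bounded for large $t$,
then $\int_U|F(\cdot,\frac n2+iT)|$ would be bounded on $\bbR$, by \eqref{FD} and continuity.
Then $\int_U\langle|F|\rangle_R$ would be bounded in $R$, contrary to Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \texorpdfstring{\ref{counter}}{1.2}}
We use the standard gliding hump construction. Write $D_t(A)=\int_AD_t\,d^*z$, and suppose
that $\sup_{t\ge1}|D_t(A)|<\infty$ for every compact Jordan measurable $A$. Fix a sequence of
disjoint open balls shrinking to a point $p$.

Assume that numbers $t_i$ and compact Jordan measurable sets $A_i$ have been chosen for
$i<j$, and put $K_j=\sup_{t\ge1}|D_t(A_1\cup\dots\cup A_{j-1})|$. Take a ball $U_j$ from the
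sequence, later than those already used, such that $\int_{U_j}|D_{t_i}|\le2^{-j}$ for all
$i<j$. By Proposition \ref{unbounded} there is $t_j\ge j$ with
$\int_{U_j}|D_{t_j}|>2(K_j+j)$. One of the two open sets $U_j\cap\{\pm D_{t_j}>0\}$ then
contains a finite union $A_j$ of closed Jordan measurable balls with
$|D_{t_j}(A_j)|>K_j+j$.

The set $A=\{p\}\cup\bigcup_jA_j$ is compact, and its boundary lies in the null set
$\{p\}\cup\bigcup_j\partial A_j$. For every $j$,
\[
|D_{t_j}(A)|\ge(K_j+j)-K_j-\sum_{k>j}2^{-k}\ge j-1,
\]
which is a contradiction. \qed

\begin{thebibliography}{CDK}

\bibitem[Bl]{Bl} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity
conjecture}, arXiv:1602.02326.

\bibitem[CDK]{CDK} D. Chatzakos, C. Darreye and I. Kaneko, \emph{Mean values and quantum
variance for degenerate Eisenstein series of higher rank}, arXiv:2311.14184.

\bibitem[Co]{Co} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du
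laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem[DJN]{DJN} J. Dobrowolski, S. Jana and R. Nunes, \emph{Regularized spectral expansion
of a Rankin--Selberg period and moments}, arXiv:2609.01358.

\bibitem[Dy]{Dy} S. Dyatlov, \emph{Microlocal limits of Eisenstein functions away from the
unitarity axis}, arXiv:1109.3338.

\bibitem[Ep]{Ep} P. Epstein, \emph{Zur Theorie allgemeiner Zetafunctionen}, Math. Ann.
\textbf{56} (1903), 615--644.

\bibitem[GN]{GN} C. Guillarmou and F. Naud, \emph{Equidistribution of Eisenstein series on
convex co-compact hyperbolic manifolds}, arXiv:1107.2655.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc.
Colloq. Publ. 53, 2004.

\bibitem[Ja]{Ja} S. Jana, \emph{The second moment of $GL(n)\times GL(n)$ Rankin--Selberg
$L$-functions}, arXiv:2012.07817.

\bibitem[KKL]{KKL} D. Kelmer, A. Kontorovich and C. Lutsko, \emph{Norm bounds on Eisenstein
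series}, arXiv:2305.15162.

\bibitem[Li]{Li} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique
ergodicity}, Ann. of Math. \textbf{163} (2006), 165--219.

\bibitem[LS]{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on
$PSL_2(\bbZ)\backslash\mathbb H^2$}, Publ. Math. IH\'ES \textbf{81} (1995), 207--237.

\bibitem[Me]{Me} T. Meurman, \emph{On the order of the Maass $L$-function on the critical
line}, Number Theory, Vol. I (Budapest, 1987), North-Holland, 1990, 325--354.

\bibitem[PRR]{PRR} Y. N. Petridis, N. Raulf and M. S. Risager, \emph{Quantum limits of
Eisenstein series and scattering states}, Canad. Math. Bull. \textbf{56} (2013), 814--826;
erratum, 827--829.

\bibitem[Ro]{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math.
\textbf{94} (1955), 249--287.

\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic
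hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem[SZ]{SZ} R. Salem and A. Zygmund, \emph{On a theorem of Banach}, Proc. Nat. Acad.
Sci. U.S.A. \textbf{33} (1947), 293--295.

\bibitem[Sh]{Sh} A. I. Schnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat.
Nauk \textbf{29} (1974), no. 6, 181--182.

\bibitem[So]{So} K. Soundararajan, \emph{Quantum unique ergodicity for
$SL_2(\bbZ)\backslash\mathbb H$}, Ann. of Math. \textbf{172} (2010), 1529--1538.

\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed.,
Oxford Univ. Press, 1986.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact
hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem[Zh]{Zh} L. Zhang, \emph{Quantum unique ergodicity of degenerate Eisenstein series on
$GL(n)$}, Comm. Math. Phys. \textbf{369} (2019), 1--48. Statements and section numbers refer
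to arXiv:1609.01386.

\end{thebibliography}

\end{document}
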